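# Non-deterministic Complexity Hierarchies and Primitive Recursive Cons-free Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cons-free rewriting system can inspect its input but cannot build new data. Such systems characterize whole hierarchies of deterministic complexity classes. It has been an open problem to obtain NP and the non-deterministic exponential hierarchy in the same way.

We solve this problem by combining overlapping rules with primitive recursion, and we determine the expressive power at every positive order and depth of types. Under call-by-value reduction, systems of data order at most $K$ and depth at most $m$ characterize the class in position $\min(m,2K+1)$ of the sequence

$$\mathrm{NP},\quad \mathrm{PSPACE},\quad \mathrm{NEXPTIME},\quad \mathrm{EXPSPACE},\quad \mathrm{NEXP}^2\mathrm{TIME},\quad\dots$$

In particular, depth 1 gives NP and data order $K\ge1$ gives $\mathrm{NEXP}^K\mathrm{TIME}$. With no reduction strategy at all, data order $K\ge0$ gives $\mathrm{NEXP}^{K+1}\mathrm{TIME}$. We also classify non-deterministic tail recursion.

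## 1. Introduction

Jones [10] showed that functional programs without data constructors measure complexity by their types. Programs that pass around data of order $K$ decide exactly the sets in $\mathrm{EXP}^K\mathrm{TIME}$. Building on Goerdt [7], he also showed that primitive recursive programs of data order $0,1,2,3,\dots$ give L, P, PSPACE, EXPTIME, and so on.

One would expect non-deterministic choice to turn these into the corresponding non-deterministic classes. At data order 0, Bonfante [2] found that primitive recursion does move from L to NL, while general recursion stays at P. At higher orders, Kop and Simonsen found only deterministic classes. Cons-free rewriting of type order $K$ characterizes $\mathrm{E}^K\mathrm{TIME}$, and adding pairs lets even first-order systems accept every elementary set [12]. Call-by-value programs with choice likewise reach ELEMENTARY at data order 1 [13].

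The first problem for future work in [12] is to find restrictions on rules or strategy that capture classes such as NP. In [13], a framework for a hierarchy of non-deterministic classes is listed as open, and non-deterministic primitive and tail recursion are left untreated. Kop [11] proposed a solution through "immutable functions" and a termination assumption, but left the proofs incomplete.

This paper answers two questions: (i) which cons-free systems characterize NP and the hierarchy above it, and (ii) what does non-determinism add to primitive recursion at higher types? The answer to the second settles the first. We measure a system both by the order of its types and by their *depth*, the nesting of arrows on either side. Depths $1,2,3,4,\dots$ give NP, PSPACE, NEXPTIME, EXPSPACE, and so on, the exact non-deterministic counterpart of the Goerdt–Jones hierarchy. Data order $K\ge1$ gives $\mathrm{NEXP}^K\mathrm{TIME}$. Thus at data order 1, choice raises Jones' class P all the way to NEXPTIME. The hierarchy also arises in the strategy-free formalism with pairs of [12]. All restrictions are simple syntactic checks.

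The intuition is as follows. With general recursion, a program that can guess an object can also enumerate all objects of that kind. A primitive recursive program of suitable depth has loops long enough to guess and verify an object, but too short for the enumeration.

NP has other implicit characterizations, for example by polynomial interpretations [3] and by tiered recursion [15]. The classes $\mathrm{NEXP}^K\mathrm{TIME}$ are captured by existential higher-order logic [8] and by higher-order Datalog with stable models [4]. There, quantification over a higher-order witness is part of the semantics, whereas here it must be assembled from choices between rules. Kristiansen and Mender [14] study a non-deterministic, successor-free version of Gödel's T and relate it to deterministic classes.

Several of our tools are borrowed. The relevance of depth to non-deterministic call-by-value programs was discovered by Tsukada and Kobayashi [19] and by Kop and Simonsen [13]. Representing a number by a non-deterministic generator of its bits follows [12, 13], and storing guesses in a closure follows [11]. Combining partial normalization with evaluation in a finite model goes back, for deterministic calculi, to Hillebrand and Kanellakis [9] and Terui [18].

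## 2. Preliminaries

### 2.1. Computational complexity

Let $\exp_0(n)=n$ and $\exp_{K+1}(n)=2^{\exp_K(n)}$. We write $\mathit{poly}$ for an unspecified polynomial in the input length $n\ge 1$. The classes $\mathrm{NEXP}^K\mathrm{TIME}$ and $\mathrm{EXP}^K\mathrm{SPACE}$ consist of the subsets of $\{0,1\}^+$ accepted in non-deterministic time, respectively in space, $\exp_K(\mathit{poly})$. By Savitch's theorem [16], the space-bounded machine may be deterministic or not. For $K\ge0$ put

$$\mathcal C_{2K+1}=\mathrm{NEXP}^K\mathrm{TIME},\qquad \mathcal C_{2K+2}=\mathrm{EXP}^K\mathrm{SPACE}.$$

Then $\mathcal C_1=\mathrm{NP}$, $\mathcal C_2=\mathrm{PSPACE}$, and $\mathcal C_m\subseteq\mathcal C_{m+1}$.

### 2.2. Applicative rewriting with pairs

Types are built from sorts using $\times$ and $\Rightarrow$. Sorts have order and depth 0. For a product, both measures are the maximum over the components. Finally,

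$$\mathrm{ord}(\sigma\Rightarrow\tau)=\max(\mathrm{ord}\,\sigma+1,\ \mathrm{ord}\,\tau),\qquad \mathrm{dp}(\sigma\Rightarrow\tau)=1+\max(\mathrm{dp}\,\sigma,\ \mathrm{dp}\,\tau).$$

Terms are built from typed variables, constructors and defined symbols by application and pairing. Constructors take arguments of sort type and return a sort. A *data term* is a ground term of sort type built from constructors. A *pattern* is a variable, a pair of patterns, or a constructor fully applied to patterns. The subterms of $a\ s_1\cdots s_k$ are the term itself and the subterms of the $s_i$, and similarly for pairs.

Every defined symbol $f$ has an arity $k\ge1$. Its rules have the form $f\ \ell_1\cdots\ell_k\to r$, where the $\ell_i$ are patterns, no variable is repeated on the left, both sides have the same type, and all variables of $r$ occur on the left. A *system* is a finite set of rules. Rules may overlap.

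*Unrestricted reduction* applies any instance of a rule at any position. A *value* is a data term, a pair of values, or a term $f\ v_1\cdots v_i$ with all $v_j$ values and $i$ below the arity of $f$. *Call-by-value reduction* uses only instances that replace variables by values. We write $s\Downarrow v$, and call $v$ a *result* of $s$, if $s$ reduces to the value $v$ by call-by-value. Reduction is call-by-value except in §6.

### 2.3. Accepting problems by rewriting

A string $x$ is encoded as a list $\overline x$ of Booleans, with constructors $[\,]$ and infix ";". A system *accepts* the set of those $x$ for which $\mathtt{decide}\ \overline x$ can be reduced to $\mathtt{true}$. A class of systems *characterizes* the class of sets its members accept.

## 3. Primitive recursive cons-free rewriting

**Definition 3.1** ([12]). A system is *cons-free* if every constructor-headed subterm of a right-hand side is a data term or a subterm of the corresponding left-hand side.

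All systems below are cons-free. Given an input $x$, let $\mathcal B$ consist of $\mathtt{true}$, $\mathtt{false}$ and the data subterms of $\overline x$ and of the right-hand sides. It has $O(n)$ elements. A ground term is *safe* if all its constructor-headed subterms lie in $\mathcal B$. Reduction preserves safety [12, §3.1 and §6], and we consider only safe terms. Let $\nu$ be one more than the greatest height of an element of $\mathcal B$, where constants have height 0.

**Definition 3.2.** A system is *primitive recursive* if its defined symbols can be totally ordered so that every rule $f\ \ell_1\cdots\ell_k\to r$ satisfies one of the following.

1. All defined symbols in $r$ are smaller than $f$.
2. The symbol $f$ occurs exactly once in $r$, and all other defined symbols in $r$ are smaller. The pattern $\ell_1$ is headed by a constructor. The occurrence of $f$ has at least $k$ arguments, the first of which is a variable of $\ell_1$.

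Rules of the second kind are called *recursive*. We write the right-hand side of a recursive rule $\rho$ as $r_\rho[z:=f\ \vec s_\rho]$, where $z$ is fresh and $\vec s_\rho$ has length $k$. For a non-recursive rule, $r_\rho$ is simply the right-hand side.

The definition lets parameters change in a recursive call. Our simulations use only plain iteration over a list, so the results also hold for any scheme between the two.

**Definition 3.3.** For a defined symbol $f:\sigma_1\Rightarrow\dots\Rightarrow\sigma_k\Rightarrow\tau$ of arity $k$, consider the types $\sigma_1,\dots,\sigma_k,\tau$. The *data order* and the *depth* of a system are the greatest order and the greatest depth among these types, over all $f$.

The type of every subterm of a rule obeys the same bounds.

**Example 3.4.** Take the evident rules for a conditional $\mathtt{if}$ and a length comparison $\mathtt{eqlen}$, together with:

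$$\begin{array}{ll}
\mathtt{choose}\ x\ y\to x & \mathtt{guess}\ [\,]\ F\to F\\
\mathtt{choose}\ x\ y\to y & \mathtt{guess}\ (c;xs)\ F\to\mathtt{guess}\ xs\ (\mathtt{put}\ F\ xs\ (\mathtt{choose}\ \mathtt{true}\ \mathtt{false}))\\
& \mathtt{put}\ F\ xs\ b\ ys\to\mathtt{if}\ (\mathtt{eqlen}\ xs\ ys)\ b\ (F\ ys)
\end{array}$$

This system is primitive recursive, with data order and depth 1. Each bit is chosen before it is stored in a value $\mathtt{put}\ F\ xs\ b$. So, starting from a constant function $F$, the term $\mathtt{guess}\ \overline x\ F$ returns any of $2^n$ truth assignments, which then answers all queries consistently.

## 4. Simulating Turing machines

### 4.1. Programs

We write systems in the following simply typed notation, where $d$ ranges over data terms and $p_i$ over patterns:

$$\begin{aligned}
V&::=x\mid d\mid (V,V)\mid\lambda x.M\\
M,N&::=V\mid V\ V\mid \mathsf{case}\ M\ \mathsf{of}\ \{p_i\mapsto N_i\}_i\mid\mathsf{loop}\ V\ M\ (x.N)
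\end{aligned}$$

A *program* is an expression $M$ of type $\mathtt{bool}$ whose only free variable is the input list $cs$. It stands for the rule $\mathtt{decide}\ cs\to M$, with subexpressions replaced recursively as follows. Here $\vec y$ lists the variables in scope, always including $cs$, and $g,h,f$ are fresh.

| Expression | Term | New rules |
|---|---|---|
| $\lambda x.M$ | $g\ \vec y$ | $g\ \vec y\ x\to M$ |
| $\mathsf{case}\ M\ \mathsf{of}\ \{p_i\mapsto N_i\}_i$ | $h\ \vec y\ M$ | $h\ \vec y\ p_i\to N_i$ for each $i$ |
| $\mathsf{loop}\ V\ M\ (x.N)$ | $f\ V\ \vec y\ M$ | $f\ [\,]\ \vec y\ x\to x$ and $f\ (c;l)\ \vec y\ x\to f\ l\ \vec y\ N$ |

The resulting system is cons-free and primitive recursive. Its data order and depth are bounded by those of the types in the program.

We write $\mathsf{let}\ p=M\ \mathsf{in}\ N$ for a case with one branch, and $\mathsf{assert}\ M;N$ for $\mathsf{let}\ \mathtt{true}=M\ \mathsf{in}\ N$. The choice $M\oplus N$ is a case with two overlapping branches. A compound expression written in place of a $V$ is first bound by a let, without leaving any enclosing $\lambda$. Named expressions below are macros, not functions passed as arguments.

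Let $\star$ be the only constructor of the sort $\mathtt{unit}$. A *thunk* is a value of a type $\mathtt{unit}\Rightarrow\tau$. Thunks are always created as $\lambda\_.M$ and applied to $\star$.

Suppose that certain values of type $\tau$ represent elements of a set $X$. A set $W$ of values represents $Y\subseteq X$ if each member of $W$ represents a member of $Y$, and each member of $Y$ is represented in $W$. We then use three further conventions.

- A thunk $T$ represents $Y$ if the set of results of $T\ \star$ does.
- An expression $N(x)$ *implements* $Q\subseteq X\times X$ if, whenever $v$ represents $\xi$, the results of $N(v)$ represent $\{\xi'\mid \xi\,Q\,\xi'\}$. The same terminology applies to other arities.
- A value $G:\tau\Rightarrow\tau$ represents $Q$ if $G\ x$ implements $Q$.

Sequencing two expressions with a let implements the composite relation.

### 4.2. Counting

Fix an exponent $e\ge1$. Put $P_0=(n+1)^e$ and $P_{j+1}=2^{P_j}$.

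**Lemma 4.1.** Let $N(x)$ implement $Q$ at type $\tau$. For each $j\ge0$ there is an expression $\mathsf{Rep}_j(x.N)(z)$ implementing $Q^{P_j}$. Besides sorts and the types in $N$, it uses only $\tau_0,\dots,\tau_j$, where $\tau_0=\tau$ and $\tau_{i+1}=\tau_i\Rightarrow\tau_i$. These have order at most $\mathrm{ord}\,\tau+j$ and depth at most $\mathrm{dp}\,\tau+j$.

*Proof.* Executing a body once and then looping over $cs$ executes it $n+1$ times. Nesting this construction $e$ times gives $\mathsf{Rep}_0$. Next, let $\mathsf{Rep}_{j+1}(x.N)(z)$ be

$$\mathsf{let}\ G=\mathsf{Rep}_j\big(G.\ \lambda x.\,\mathsf{let}\ y=G\ x\ \mathsf{in}\ G\ y\big)(\lambda x.N)\ \mathsf{in}\ G\ z .$$

The iterated step squares the relation represented by $G$. After $P_j$ steps, $G$ represents $Q^{2^{P_j}}$. ∎

We represent the numbers below $P_j$ at the types

$$\mathsf{Num}_0=\mathtt{list}^e,\qquad \mathsf{Num}_{j+1}=\mathtt{unit}\Rightarrow(\mathsf{Num}_j\times\mathtt{bool}).$$

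At level 0, a number is a tuple of suffixes of $cs$, whose lengths are its digits in base $n+1$. A *bit array* is a partial function $a$ from $\{0,\dots,P_j-1\}$ to $\{0,1\}$. It is represented by any thunk of type $\mathsf{Num}_{j+1}$ that represents its graph. If $a$ is total, the thunk also represents the number $\sum_i a(i)2^i$.

The type $\mathsf{Num}_j$ has depth $j$, but order at most 1.

**Lemma 4.2.** For every $j\ge 0$ there are expressions $\mathsf{zero}_j$, $\mathsf{any}_j$, $\mathsf{eq}_j$ and $\mathsf{succ}_j$ implementing zero, the choice of an arbitrary number, the Boolean equality test and the successor modulo $P_j$. Their types have order at most $j$ and depth at most $\max(0,2j-1)$.

*Proof.* With $\mathsf{any}_j$ and $\mathsf{eq}_j$ available, an operation can be inverted by guessing its argument and testing the result. So successor and predecessor are interdefinable.

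At level 0, a loop over $cs$ that optionally takes a tail chooses a suffix. A loop over one suffix that shortens another compares their lengths. The predecessor takes the tail of the last non-empty digit and resets the later digits to $cs$. On zero it resets all digits.

Given level $j$, define array lookup and update by

$$\begin{aligned}
\mathsf{get}_j(A,u)&=\mathsf{let}\ (w,c)=A\ \star\ \mathsf{in}\ \mathsf{assert}\ \mathsf{eq}_j(u,w);\ c\\
\mathsf{set}_j(A,u,b)&=\lambda\_.\ (u,b)\oplus\big(\mathsf{let}\ (w,c)=A\ \star\ \mathsf{in}\ \mathsf{assert}\ \neg\mathsf{eq}_j(u,w);\ (w,c)\big).
\end{aligned}$$

Applying $\mathsf{Rep}_j$ to a state that includes a counter of type $\mathsf{Num}_j$ gives a loop $\mathsf{For}_j$ over $u=0,\dots,P_j-1$. Now define level $j+1$ as follows.

- $\mathsf{zero}_{j+1}$ is $\lambda\_.(\mathsf{any}_j,\mathtt{false})$.
- $\mathsf{any}_{j+1}$ starts from zero and uses $\mathsf{For}_j$ to set each bit to $\mathtt{true}\oplus\mathtt{false}$. As in Example 3.4, the bit is chosen before the thunk is formed.
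- $\mathsf{eq}_{j+1}$ uses $\mathsf{For}_j$ to compare all bits.
- $\mathsf{succ}_{j+1}$ uses $\mathsf{For}_j$ to propagate a carry.

The loop states have order at most 1 and depth at most $j+1$. By Lemma 4.1, all types have order at most $j+1$ and depth at most $2j+1$. ∎

### 4.3. Core simulation

We use machines with one head on a tape of $q$ binary tracks, for a constant $q$. The accepting state repeats forever. An *oracle machine* may also read the bit $a(i)$ of an array $a$, where $i$ is the number written on its first track.

For $K\ge1$, configurations on a circular tape of $P_{K-1}$ cells are represented at the type

$$\mathsf{Conf}=\mathtt{state}\times\mathsf{Num}_{K-1}\times\mathsf{Num}_K^{\,q},$$

which has order 1 and depth $K$. We always take $e$ so large that the machine fits on this tape.

Lemma 4.2 gives expressions for choosing an arbitrary configuration, for comparing two configurations, and for the transition relation $\mathsf{step}$. Overlapping branches handle non-deterministic transitions. A loop over $cs$ builds the initial configuration. All of these have order at most $K$ and depth at most $2K-1$. An oracle query is $\mathsf{get}_K$ applied to an array of type $\mathsf{Num}_{K+1}$, and has order at most $K$ and depth at most $2K$.

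**Theorem 4.3.** Let $K\ge1$. Primitive recursive systems accept:

1. every set in NP, with data order 1 and depth 1;
2. every set in $\mathrm{EXP}^{K-1}\mathrm{SPACE}$, with data order $K$ and depth $2K$;
3. every set in $\mathrm{NEXP}^K\mathrm{TIME}$, with data order $K$ and depth $2K+1$.

*Proof.* (1) Take $K=1$, and let $P_0$ exceed the running time. Apply $\mathsf{Rep}_0(c.\,\mathsf{step}(c))$ to the initial configuration and test the final state.

(2) Take a deterministic machine using space $S(n)\ge n$, where $S\le\exp_{K-1}(\mathit{poly})$. For large $e$, its running time $2^{O(S)}$ is at most $P_K$.

Let $T_0$ be the thunk that chooses any configuration $c$ and returns $(c,\mathsf{step}(c))$. It represents the transition relation. If a thunk $T$ represents a relation, then its square is represented by

$$\lambda\_.\ \mathsf{let}\ (c_1,c_2)=T\ \star\ \mathsf{in}\ \mathsf{let}\ (c_3,c_4)=T\ \star\ \mathsf{in}\ \mathsf{assert}\ c_2=c_3;\ (c_1,c_4).$$

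Iterate this operation with $\mathsf{Rep}_{K-1}$, starting from $T_0$. The resulting thunk represents runs of length $2^{P_{K-1}}=P_K$. Draw a pair from it, and test that the first component is initial and the second accepting.

The iterated type has order 1 and depth $K+1$. So the program has order $K$ and depth $2K$. The same bounds hold for an oracle machine whose oracle is given as a value of type $\mathsf{Num}_{K+1}$.

(3) Let $X$ be accepted by a one-tape non-deterministic machine in time $L=\exp_K(\mathit{poly})$. Its computation tableaux can be coded by arrays of $O(L^2)$ bits. A deterministic oracle machine can check the first row, the local consistency conditions and acceptance. It needs only the input and a few addresses, hence space $\exp_{K-1}(\mathit{poly})$. So, for large $e$, we have $x\in X$ if and only if this machine accepts $x$ with some array $a:\{0,\dots,P_K-1\}\to\{0,1\}$.

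By (2), it remains to guess $a$. Using $\mathsf{any}_{K+1}$ would cost order $K+1$. We instead build a *generator* of arrays by doubling. Define thunks of type $\mathtt{unit}\Rightarrow\mathsf{Num}_{K+1}$ by

$$\begin{aligned}
G_0&=\lambda\_.\ \mathsf{let}\ b=\mathtt{true}\oplus\mathtt{false}\ \mathsf{in}\ \lambda\_.\,(\mathsf{zero}_K,b)\\
G_{u+1}&=\lambda\_.\ \mathsf{let}\ A=G_u\ \star\ \mathsf{in}\ \mathsf{let}\ A'=G_u\ \star\ \mathsf{in}\\
&\qquad\quad\lambda\_.\ (A\ \star)\oplus\big(\mathsf{let}\ (w,b)=A'\ \star\ \mathsf{in}\ (\mathsf{set}_{K-1}(w,u,\mathtt{true}),\,b)\big).
\end{aligned}$$

We claim that $G_u$ represents the set of all bit arrays with domain $\{0,\dots,2^u-1\}$. This is clear for $u=0$. In the step, the two calls of $G_u$ choose and fix two arrays independently. The inner thunk represents their concatenation, since setting bit $u$ of an address below $2^u$ adds $2^u$ to it.

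The loop $\mathsf{For}_{K-1}$ computes $G_{P_{K-1}}$. One call of this thunk returns an arbitrary oracle, which we pass to the program of (2). The loop state has order 1 and depth $K+2$. By Lemma 4.1, the whole program has order $K$ and depth $2K+1$. ∎

**Remark 4.4.** In these programs, $\mathsf{Rep}_j$ with $j\ge1$ is applied only to types of order at least 1. Hence every arrow type in them is a thunk type or has an argument type of order at least 1. We use this in §6.

## 5. Finding normal forms

For the converse, we first unfold the recursion into a term of polynomial size. We then bound the cost of evaluating this term in two ways, by its depth and by its order.

### 5.1. Unfolding recursion

*Core types* are $D$, the type of all data, and $\vec\alpha\to\vec\beta$ for lists $\vec\alpha,\vec\beta$ of core types. Order and depth are defined as before, reading lists as products. Each type $\sigma$ flattens to a list $\sigma^\flat$ with the same order and depth: sorts become $D$, products are concatenated, and $(\sigma\Rightarrow\tau)^\flat=\sigma^\flat\to\tau^\flat$.

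A *core term* returns a list of results:

$$M,N::=\vec x\mid R(\vec x)\mid y(\vec x)\mid\lambda\vec x.M\mid\mathsf{let}\ \vec y=M\ \mathsf{in}\ N\mid\mathsf{if}\ x\ \mathsf{then}\ M\ \mathsf{else}\ N .$$

Here $R$ is a relation between tuples over $\mathcal B$ that is decidable in polynomial time given the input. The relations, the types and the lengths of lists all come from finite sets that depend only on the system. The *size* of a term is its number of nodes. Its order and depth are the greatest order and depth of a type in it.

Put $[\![D]\!]=\mathcal B$, and let $[\![\vec\alpha\to\vec\beta]\!]$ be the set of all subsets of $[\![\vec\alpha]\!]\times[\![\vec\beta]\!]$. A type of depth $j$ has at most $\exp_j(\mathit{poly})$ elements. In an environment $\eta$, a term denotes a set of tuples:

$$\begin{aligned}
[\![\vec x]\!]\eta&=\{\eta(\vec x)\}\\
[\![R(\vec x)]\!]\eta&=\{\vec b\mid(\eta(\vec x),\vec b)\in R\}\\
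[\![y(\vec x)]\!]\eta&=\{\vec b\mid(\eta(\vec x),\vec b)\in\eta(y)\}\\
[\![\lambda\vec x.M]\!]\eta&=\big\{\,\{(\vec a,\vec b)\mid\vec b\in[\![M]\!]\eta[\vec x:=\vec a]\}\,\big\}\\
[\![\mathsf{let}\ \vec y=M\ \mathsf{in}\ N]\!]\eta&=\textstyle\bigcup_{\vec b\in[\![M]\!]\eta}[\![N]\!]\eta[\vec y:=\vec b].
\end{aligned}$$

A conditional denotes its first branch if $\eta(x)=\mathtt{true}$, and its second otherwise. A closed term with result type $D$ is *accepting* if its denotation contains $\mathtt{true}$.

**Lemma 5.1.** Fix a primitive recursive system of data order $K$ and depth $m$. From an input $x$ one can compute, in polynomial time, a closed core term that is accepting if and only if the system accepts $x$. The term has order at most $K$ and depth at most $m$. The nesting of its abstractions is bounded independently of $x$.

*Proof.* By induction along the ordering of symbols, we define core terms $\Phi^f_i(\vec x)$ for $i\le\nu$, where $\vec x$ stands for the flattened arguments of $f$.

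For each rule $\rho$ of $f$, one relation tests whether the data components of $\vec x$ match its patterns. This relation also returns the values of the variables beneath constructors and of the constructor-headed subterms of the right-hand side, which we may therefore treat as variables. The remaining variables of $\rho$ are sublists of $\vec x$.

A term $s$ containing only symbols below $f$ has a translation $\lceil s\rceil$. It evaluates the components or arguments of $s$ by successive lets and then proceeds as follows.

- For a pair, it returns the concatenated results.
- For a variable head, it applies the variable to the arguments one at a time.
- For a head $g$ of arity $k$ with at least $k$ arguments, it runs a copy of $\Phi^g_\nu$ on the first $k$ and applies the result to the others.
- For a head $g$ with $i<k$ arguments, it returns $\lambda\vec x_{i+1}.\cdots\lambda\vec x_k.\,\Phi^g_\nu(\vec x_1,\dots,\vec x_k)$.

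Every type has a dummy term: $\mathtt{true}$ at $D$, and an abstraction returning dummies at arrow types. Let $\Phi^f_0$ return dummies, and let $\Phi^f_{i+1}(\vec x)$ be

$$\begin{array}{l}
\text{choose a rule }\rho\text{ of }f\text{ that matches }\vec x;\\
\mathsf{let}\ \vec y=(\lceil\vec s_\rho\rceil\text{ if }\rho\text{ is recursive, else dummies})\ \mathsf{in}\\
\mathsf{let}\ z=(\Phi^f_i(\vec y)\text{ if }\rho\text{ is recursive, else dummies})\ \mathsf{in}\\
\lceil r_\rho\rceil .
\end{array}$$

The choice is a relation returning Boolean flags. Each later line branches on these flags separately. Thus $\Phi^f_i$ occurs only once, outside all abstractions, beside a constant number of copies of terms $\Phi^g_\nu$ with $g<f$. By induction on $f$, the size is polynomial and the nesting of abstractions is bounded. The types obey the stated bounds.

For correctness, relate values of type $\sigma$ to elements of $[\![\sigma^\flat]\!]$. Say that two sets *correspond* if each member of either is related to a member of the other. Data terms are related to themselves, and pairs are related componentwise. A functional value $v$ is related to $\varphi$ if, whenever $u$ is related to $\vec a$, the results of $v\ u$ correspond to $\{\vec b\mid(\vec a,\vec b)\in\varphi\}$.

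We claim that, for related arguments, the results of $f\ \vec v$ correspond to the denotation of $\Phi^f_i$. Here we require $i\ge1$ and, if $f$ has a recursive rule, that $i$ exceeds the height of $v_1$.

Use induction on $f$, then on $i$. An inner induction on $s$ shows that the results of an instance of $s$ correspond to the denotation of $\lceil s\rceil$ in any related environment. For a partial application, this unfolds the definition of the relation once for each missing argument. A successful call-by-value evaluation evaluates each subterm of a right-hand side exactly once, independently of its context. So the recursive call may be evaluated first, as $\Phi^f_{i+1}$ does. Its first argument has smaller height, so the hypothesis for $i$ applies. This proves the claim.

The required term binds the input and runs $\Phi^{\mathtt{decide}}_\nu$. ∎

### 5.2. The algorithm

The algorithm has a threshold $j\ge0$. It represents a function of depth at most $j$ by a *table*, that is, an element of $[\![\vec\alpha\to\vec\beta]\!]$. It represents deeper functions by closures. A table records only some of the behaviours of the function, and each recorded behaviour is verified.

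**Algorithm 5.2.** The non-deterministic procedure $\mathrm{Eval}_j(M,\eta)$ acts as follows.

- For $\vec x$, return $\eta(\vec x)$.
- For $R(\vec x)$, guess $\vec b$ and return it if $(\eta(\vec x),\vec b)\in R$. Otherwise abort.
- For $\lambda\vec x.N$ of depth above $j$, return the closure $(\lambda\vec x.N,\eta)$.
- For $\lambda\vec x.N$ of depth at most $j$, guess a table. For each entry $(\vec a,\vec b)$, run $\mathrm{Eval}_j(N,\eta[\vec x:=\vec a])$ and abort unless it returns $\vec b$. Then return the table.
- For $y(\vec x)$ with $\eta(y)$ a table, return some $\vec b$ with $(\eta(\vec x),\vec b)\in\eta(y)$. Abort if there is none.
- For $y(\vec x)$ with $\eta(y)=(\lambda\vec z.N,\eta')$, run $\mathrm{Eval}_j(N,\eta'[\vec z:=\eta(\vec x)])$.
- For a let, evaluate the two parts in sequence. For a conditional, evaluate the selected branch.

**Lemma 5.3.** For every $j$, a closed term is accepting if and only if some run of $\mathrm{Eval}_j$ on it returns $\mathtt{true}$.

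*Proof.* For soundness, define a relation $v\preceq a$ between run-time values and denotations. At $D$ it is equality. At an arrow type, $v\preceq\varphi$ means that whenever $\vec u\preceq\vec a$ and applying $v$ to $\vec u$ can return $\vec w$, there is $(\vec a,\vec b)\in\varphi$ with $\vec w\preceq\vec b$.

By induction on $M$, if $\eta\preceq\eta'$, then every result of $\mathrm{Eval}_j(M,\eta)$ is $\preceq$ some member of $[\![M]\!]\eta'$. For an abstraction, apply the hypothesis to the body. This works for a table as well as a closure, because each entry was produced by a run of the body. For a call, use the definition of $\preceq$. The other cases are immediate.

For completeness, let $v\approx a$ be equality at depth at most $j$. At a deeper type, $v\approx\varphi$ means that whenever $\vec u\approx\vec a$ and $(\vec a,\vec b)\in\varphi$, applying $v$ to $\vec u$ can return some $\vec w\approx\vec b$.

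By induction on $M$, if $\eta\approx\eta'$ and $\vec b\in[\![M]\!]\eta'$, then some run returns $\vec w\approx\vec b$. For an abstraction of depth at most $j$, guess its exact denotation. The entries have depth below $j$, so the hypothesis supplies runs that return exactly the required results. The other cases follow directly from the definitions. ∎

### 5.3. The bound by depth

For $j\ge1$, let $t\ge|\mathcal B|$ bound the number of possible entries of a table of depth at most $j$. We can take $t\le\exp_{j-1}(\mathit{poly})$, and we store tables as bit vectors of length at most $t$.

**Lemma 5.4.** On a closed term of size $s$ and depth at most $j+1$, the procedure $\mathrm{Eval}_j$ runs in space polynomial in $s$ and $t$, and in time $(st)^{O(s)}$.

*Proof.* Arguments and results of functions have depth at most $j$, so they are never closures. Closures therefore enter environments only through lets.

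By induction on the run, whenever $\mathrm{Eval}_j(N,\eta)$ is invoked, the abstraction of each closure in $\eta$ lies entirely to the left of $N$ in the original term. The abstraction of each closure it returns lies within $N$ or to its left. Hence every recursive invocation moves to a node that is earlier in post-order. So the recursion depth is at most $s$.

Call the evaluation of the whole term, or of the body of an abstraction, an *activation*. An activation visits each node outside further abstractions at most once. It therefore creates $O(s)$ bindings and starts at most $st$ further activations. It returns no closure, so its bindings can be discarded when it ends. A closure can thus be stored as a node together with a pointer into an open activation. At most $s$ activations are open at once, which gives both bounds. ∎

To apply this lemma we must first lower the depth. The difficulty is that a function may be selected non-deterministically, so it cannot simply be substituted for its name.

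**Lemma 5.5.** Let $m\ge1$. A closed core term of size $s$, depth $m$ and result type $D$ can be transformed, in time $2^{O(s)}$, into a term of depth at most $m-1$ and size $2^{O(s)}$ with the same denotation.

*Proof.* We first move all choices of functions in front of their uses. *Flat* terms are given by

$$F,G::=\vec x\mid\mathsf{let}\ \vec y=A\ \mathsf{in}\ F\mid\mathsf{if}\ x\ \mathsf{then}\ F\ \mathsf{else}\ G,\qquad A::=R(\vec x)\mid y(\vec x)\mid\lambda\vec x.G .$$

A term $A$ is flattened to $\mathsf{let}\ \vec y=A\ \mathsf{in}\ \vec y$, after flattening its body if it is an abstraction. Conditionals are flattened branchwise. To flatten $\mathsf{let}\ \vec y=M\ \mathsf{in}\ N$, flatten $M$ and $N$ to $F$ and $G$. Then replace every final $\vec x$ of $F$ that is outside abstractions by $G[\vec x/\vec y]$. Bound variables are renamed throughout to avoid capture. Denotations are preserved, since let is associative and distributes over conditionals.

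Give flat terms a weight $\mu$:

$$\begin{aligned}
\mu(\vec x)&=0\\
\mu(\mathsf{if}\ x\ \mathsf{then}\ F\ \mathsf{else}\ G)&=1+\max(\mu F,\mu G)\\
\mu(\mathsf{let}\ y=\lambda\vec x.G\ \mathsf{in}\ F)&=2+\mu G+\mu F\\
\mu(\mathsf{let}\ \vec y=A\ \mathsf{in}\ F)&=1+\mu F\quad\text{for other }A .
\end{aligned}$$

Grafting $G$ onto the ends of $F$ gives weight at most $\mu F+\mu G$. So the flattened term has weight at most $2s$.

Now consider a variable of depth $m$ in the flat term. Parameters, arguments and results of functions have smaller depth, as does the result of the whole term. So the variable is bound by some $\mathsf{let}\ y=\lambda\vec x.G\ \mathsf{in}\ F$, and it occurs only as the function in calls $y(\vec z)$.

Remove these lets from the inside out. Having processed $F$ and $G$ into $F'$ and $G'$, replace each call $y(\vec z)$ in $F'$ by $G'[\vec z/\vec x]$. This preserves the denotation. Calls are leaves of the syntax tree, so the new height is at most the sum of the heights of $F'$ and $G'$.

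By induction, processing a flat term yields a term whose height is at most the original weight. The final term has height at most $2s$, and each node has at most two children. The same holds for all intermediate terms, which gives the size and time bounds. ∎

**Theorem 5.6.** A set accepted by a primitive recursive system of depth at most $m\ge1$ is in $\mathcal C_m$.

*Proof.* Build the term of Lemma 5.1. By Lemma 5.3, we may evaluate it with any threshold.

If $m=1$, use $\mathrm{Eval}_1$. There are no closures, so activations are nested only as deeply as abstractions, that is, to a constant depth. Both $s$ and $t$ are polynomial, and hence so is the running time.

If $m=2j$, apply Lemma 5.5 $j-1$ times. This gives depth at most $j+1$ and size $s\le\exp_{j-1}(\mathit{poly})$. By Lemma 5.4, $\mathrm{Eval}_j$ uses space $\exp_{j-1}(\mathit{poly})$. So the set is in $\mathcal C_{2j}$.

If $m=2j-1$ with $j\ge2$, apply Lemma 5.5 $j-2$ times. Again the depth is at most $j+1$, and now both $s$ and $\log t$ are at most $\exp_{j-2}(\mathit{poly})$. So $\mathrm{Eval}_j$ takes non-deterministic time $2^{O(s\log(st))}\le\exp_{j-1}(\mathit{poly})$, and the set is in $\mathcal C_{2j-1}$. ∎

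For $m\ge2$, this proof applies to any family of core terms of depth at most $m$ that is computable in polynomial time.

### 5.4. The bound by order

At a fixed order, the depth can be arbitrarily large. Here we bound the length of runs instead.

*Arithmetic terms* are simply typed $\lambda$-terms with finite products and let. They have one base type $o$, the constants $0$ and $1$, and sums $E+E'$ at $o$. We interpret them in the full type hierarchy over $\mathbb N$. Addition extends pointwise to all types. The next lemma is a form of the classical bound on normal forms [1, 17].

**Lemma 5.7.** Let $E:o$ be a closed arithmetic term of size $s$ whose bound variables all have order below $K$. Then its value is at most $\exp_K(s)$.

*Proof.* Consider three simplifications: replace $(\lambda x.E)\,E'$ by $\mathsf{let}\ x=E'\ \mathsf{in}\ E$; contract a projection of a tuple; and move an application or projection of a let into its body. They preserve the value and do not increase the size. They terminate, since the first two shrink the term and the third shrinks the operand of an application or projection.

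Call the normal forms *tidy*. In a tidy term, every chain of applications and projections starts at a variable. We may assume that $E$ is tidy.

Suppose that $E_1$ and $E_2$ are tidy and $x$ has order $r$. Tidying $E_2[E_1/x]$ gives a term of size at most $|E_1|\cdot|E_2|$. Each newly created let binds an argument in a chain that started at $x$, so its variable has order below $r$.

Hence, if $r$ is the greatest order of a let-bound variable, we can remove all lets of order $r$ by substitution, from the inside out. By induction on the term, the size grows from $s$ to at most $2^s$. After $K$ rounds no lets remain. A closed tidy term of type $o$ without lets is a sum of constants, so its value is at most its size. ∎

We now assign to each function a cost and a bound for its results, in the style of the cost–potential semantics of Danner and Royer [5]. Data need no bound, and this saves one order.

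**Lemma 5.8.** On a closed core term of size $s$ and order at most $K\ge1$, every run of $\mathrm{Eval}_0$ makes at most $\exp_K(O(s))$ invocations.

*Proof.* For a list of core types, let $\vec\alpha^\circ$ be the product of the $\alpha_i^\circ$ with $\alpha_i\ne D$. Put

$$(\vec\alpha\to\vec\beta)^\circ=\begin{cases}o\times\vec\beta^\circ&\text{if all }\alpha_i=D,\\ \vec\alpha^\circ\to o\times\vec\beta^\circ&\text{otherwise.}\end{cases}$$

By induction, $\mathrm{ord}\,\alpha^\circ\le\mathrm{ord}\,\alpha-1$ for every arrow type $\alpha$.

Translate a term $M$ with result types $\vec\beta$ to an arithmetic term $M^\circ:o\times\vec\beta^\circ$. We omit all data variables, and we omit any abstraction or application left with no variables. Let $\mathsf{tick}$ add 1 to the first component of a pair.

$$\begin{aligned}
\vec x^{\,\circ}&=\langle1,\vec x\rangle\\
R(\vec x)^\circ&=\langle1,\langle\rangle\rangle\\
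y(\vec x)^\circ&=\mathsf{tick}(y\ \vec x)\\
(\lambda\vec x.M)^\circ&=\langle1,\lambda\vec x.M^\circ\rangle\\
(\mathsf{if}\ x\ \mathsf{then}\ M\ \mathsf{else}\ N)^\circ&=\mathsf{tick}(M^\circ+N^\circ)\\
(\mathsf{let}\ \vec y=M\ \mathsf{in}\ N)^\circ&=\mathsf{let}\ \langle c,\vec y\rangle=M^\circ\ \mathsf{in}\ \mathsf{let}\ \langle c',\vec z\rangle=N^\circ\ \mathsf{in}\ \langle1+c+c',\vec z\rangle
\end{aligned}$$

The term $M^\circ$ has size $O(s)$, and its bound variables have order below $K$.

Define *domination* by induction on types. A pair $\langle c,\vec p\rangle$ dominates an invocation if every run of it makes at most $c$ invocations, counting itself, and $\vec p$ dominates the closures it returns. An element $p$ dominates a closure if, whenever $\vec q$ dominates the closures among the arguments, $p(\vec q)$ dominates the invocation of its body. If all arguments are data, read $p(\vec q)$ as $p$. Domination is preserved when $p$ increases pointwise.

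By induction on $M$, if the values of the variables of $M^\circ$ dominate the closures in $\eta$, then $M^\circ$ dominates $\mathrm{Eval}_0(M,\eta)$. The cases for abstractions and calls are the definition of domination. The case for let adds the costs. The conditional uses that a pointwise sum is at least each summand.

Lemma 5.7, applied to the first component of $M^\circ$, completes the proof. ∎

**Theorem 5.9.** A set accepted by a primitive recursive system of data order at most $K\ge1$ is in $\mathrm{NEXP}^K\mathrm{TIME}$.

*Proof.* Run $\mathrm{Eval}_0$ on the term of Lemma 5.1. With environments shared by pointers, the time is polynomial in the size of the term and the number of invocations. Apply Lemmas 5.3 and 5.8. ∎

### 5.5. Characterization result

**Corollary 5.10.** For all $K,m\ge1$, primitive recursive cons-free systems of data order at most $K$ and depth at most $m$ characterize $\mathcal C_{\min(m,2K+1)}$ under call-by-value reduction. In particular, depth 1 characterizes NP, and data order $K$ characterizes $\mathrm{NEXP}^K\mathrm{TIME}$.

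*Proof.* Theorems 5.6 and 5.9 give the upper bound. Conversely, let $l=\min(m,2K+1)$. Theorem 4.3 covers $\mathcal C_l$ with depth $l\le m$ and data order $\max(1,\lfloor l/2\rfloor)\le K$. ∎

## 6. Unrestricted reduction

We now drop the reduction strategy. Our systems are then cons-free applicative pairing systems in the sense of [12, §6]. With general recursion, these accept every elementary set already at data order 0. Primitive recursion replaces this collapse by the non-deterministic hierarchy.

**Lemma 6.1.** In a primitive recursive system of data order at most $K\ge0$, every safe ground term terminates under unrestricted reduction. Reductions from $\mathtt{decide}\ \overline x$ have length at most $\exp_{K+1}(\mathit{poly})$.

*Proof.* We use Gandy's method of strictly monotone functionals [6]. Interpret every sort as $o$, and define sets $\mathcal H_\sigma$ with relations $\ge$ and $>$.

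- At a sort, take $\mathbb N$ with its usual order.
- At a product, take $\mathcal H_\sigma\times\mathcal H_\tau$. Here $\ge$ is componentwise, and $>$ means $\ge$ with at least one strict component.
- At $\sigma\Rightarrow\tau$, take the functions that map $\mathcal H_\sigma$ into $\mathcal H_\tau$ and preserve both relations there. Compare them pointwise on $\mathcal H_\sigma$.

Define $|\cdot|:\mathcal H_\sigma\to\mathbb N$ and ${\uparrow}:\mathbb N\to\mathcal H_\sigma$ to be the identity at sorts, and otherwise

$$|(a,b)|=|a|+|b|,\qquad {\uparrow}i=({\uparrow}i,{\uparrow}i),\qquad |\varphi|=|\varphi({\uparrow}0)|,\qquad {\uparrow}i=\lambda a.\,{\uparrow}(i+|a|).$$

By induction on types, both maps preserve $\ge$ and $>$. Also, $\mathcal H_\sigma$ is closed under addition, addition preserves both relations in each argument, $a+b\ge a$, and $a+{\uparrow}i>a$ for $i\ge1$.

For a symbol $f$ of arity $k$, define arithmetic terms

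$$\begin{aligned}
\Psi^f_0&=\lambda x_1\dots x_k.\ {\uparrow}\big(1+\textstyle\sum_j|x_j|\big)\\
\Psi^f_{i+1}&=\lambda x_1\dots x_k.\ \mathsf{let}\ z=\Psi^f_i\big(\textstyle\sum_{\rho\text{ recursive}}\widehat{\vec s_\rho}\big)\ \mathsf{in}\ {\uparrow}\big(1+\sum_j|x_j|\big)+\sum_\rho\widehat{r_\rho}.
\end{aligned}$$

The sums range over the rules of $f$, and the let is omitted if none is recursive. The term $\widehat s$ is obtained from $s$ by three replacements. Each symbol $g<f$ becomes $\Psi^g_\nu$. Constructor-headed subterms, and variables beneath constructors on the left, become $0$. The other pattern variables become the appropriate projections of $\vec x$.

Each $\Psi^f_i$ lies in $\mathcal H$: all summands are weakly monotone in $\vec x$, and the summand ${\uparrow}(1+\sum_j|x_j|)$ is strictly monotone. By induction on $i$, we have $\Psi^f_{i+1}\ge\Psi^f_i$.

Interpret a safe ground term $s$ by $[s]\in\mathcal H$ as follows. Data terms become $0$ and pairs become pairs. Put

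$$[f\ s_1\cdots s_l]=\Psi^f_i\,[s_1]\cdots[s_l],$$

where $i$ is one more than the height of $s_1$ if $l\ge1$ and $s_1$ is a data term, and $i=\nu$ otherwise. Since $\Psi^f_i\le\Psi^f_\nu$, we have $[s\ s']\le[s]([s'])$.

Consider a redex $f\ \vec\ell\gamma$ for a rule $\rho$, interpreted using $\Psi^f_{i+1}$, and put $\vec x=[\vec\ell\gamma]$. By induction on $s$, we have $[s\gamma]\le\widehat s$ for every subterm $s$ of the right-hand side that does not contain $f$.

If $\rho$ is recursive, then $\ell_1\gamma$ is a data term of height $i$. The recursive call therefore has index at most $i$, and its interpretation is at most $z$. In either case, the interpretation of the reduct is at most $\widehat{r_\rho}$, which is strictly below that of the redex.

The strict inequality survives application to further arguments. It also survives placement inside a pair or an argument, by strict monotonicity. Here the index of the surrounding symbol cannot increase, because a reducible first argument already has index $\nu$. So every step decreases $|[s]|$.

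Finally, $\Psi^f_i$ occurs only once in $\Psi^f_{i+1}$. Hence $[\mathtt{decide}\ \overline x]$ is the value of a closed arithmetic term of polynomial size. Its bound variables have order at most $K$, so Lemma 5.7 applies with $K+1$. ∎

**Theorem 6.2.** For every $K\ge0$, primitive recursive cons-free systems of data order at most $K$ characterize $\mathrm{NEXP}^{K+1}\mathrm{TIME}$ under unrestricted reduction.

*Proof.* For the upper bound, guess a reduction and store the terms as acyclic graphs. A step copies the path to the redex and adds a constant number of nodes. The height of the term grows by at most a constant per step. By left-linearity, matching needs no equality tests. The time is therefore polynomial in $n$ and the length of the reduction, and Lemma 6.1 applies.

For the lower bound, take the program of data order $K+1$ from Theorem 4.3(3). We use the observation from [12] that matching on a pair forces partial evaluation. Translate types by $\iota'=\iota$ for sorts, and

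$$(\sigma\times\tau)'=\sigma'\times\tau',\qquad(\mathtt{unit}\Rightarrow\tau)'=\tau'\times\mathtt{unit},\qquad(\sigma\Rightarrow\tau)'=\sigma'\Rightarrow(\tau'\times\mathtt{unit}),$$

where the last clause covers the arrow types that are not thunk types. By Remark 4.4, the translated types have order at most $K$.

An expression $V:\tau$ will become a term $V'$ of type $\tau'$, and an expression $M:\tau$ a term $M^\sharp$ of type $\tau'\times\mathtt{unit}$. To achieve this, change the translation of §4.1 in three ways.

- Where the grammar uses a value $V$ as an expression $M$, write $(V',\star)$. The exit rule of a loop likewise returns $(x,\star)$.
- In the rules for case and loop symbols, replace the last pattern $p$ by $(p,u)$, with $u$ fresh.
- Drop the unit argument of thunks, both in their rules and in their calls.

Finally, use the rules $\mathtt{decide}\ cs\to\mathtt{out}\ M^\sharp$ and $\mathtt{out}\ (x,u)\to x$. The new system is cons-free and primitive recursive, with data order at most $K$.

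Call-by-value evaluation of the original program only produces terms of the forms $v$, $g\ \vec v\ v$, $h\ \vec v\ c$ and $f\ v\ \vec v\ c$, where $c$ is again such a term. The translation extends to these terms and commutes with substitution of values. It maps each call-by-value step to a step of the new system. So $c\Downarrow v$ implies $c^\sharp\to^*(v',\star)$.

Conversely, we claim:

> If $c^\sharp\to^*(w,u)$ by unrestricted reduction, then $c\Downarrow v$ for some $v$ with $v'\to^*w$.

Use induction on the length of the longest call-by-value reduction from $c$, which is finite by Lemma 6.1, and then on the size of $c$. If $c$ is a value, the claim is immediate.

Otherwise, the given reduction contains a first root step. This step uses the translation of some rule $\ell\to r$, with a substitution $\gamma$. If $c$ is headed by a case or loop symbol, let $c_0$ be its last argument. Before the root step, $c_0^\sharp$ was reduced to a pair $(w_0,u_0)$. By induction, $c_0\Downarrow v_0$ with $v_0'\to^*w_0$.

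In all cases, then, $c$ reduces to a call whose arguments are values $v_i$ with $v_i'\to^*\ell_i\gamma$, apart from the dropped argument of a thunk. The patterns $\ell_i$ inspect only data terms, which are irreducible, and pairs of values, which reduce componentwise. So this call equals $\ell\delta$ for a substitution $\delta$ of values with $\delta(x)'\to^*\gamma(x)$. Consequently $c$ reduces to $r\delta$ in at least one step, and

$$(r\delta)^\sharp\to^*r^\sharp\gamma\to^*(w,u).$$

The induction hypothesis for $r\delta$ proves the claim.

At type $\mathtt{bool}$ we have $v'=v$, which is irreducible. Hence the two systems accept the same inputs. ∎

## 7. Tail recursion

The other scheme left open in [13] now follows quickly. Call a system *tail recursive* if its symbols can be ordered so that each right-hand side for $f$ either contains only smaller defined symbols, or is a call $f\ s_1\cdots s_k$ with only smaller defined symbols in the $s_i$. No argument has to decrease.

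**Theorem 7.1.** For all $K,m\ge1$, tail recursive cons-free systems of data order at most $K$ and depth at most $m$ characterize $\mathrm{EXP}^{m-1}\mathrm{SPACE}$ under call-by-value reduction.

*Proof.* The rules of §4.1 are tail recursive. So is the unbounded loop

$$w\ \vec y\ (\mathtt{true},x)\to x,\qquad w\ \vec y\ (\mathtt{false},x)\to w\ \vec y\ N .$$

Use it to implement $\mathsf{For}_j$, stopping when the counter returns to zero. Use it also to run a machine on a tape of $P_{m-1}$ cells until it accepts. The types $\tau\Rightarrow\tau$ are no longer needed, so the program has data order 1 and depth $m$.

For the upper bound, adapt Lemma 5.1. For a symbol $f$, let $Q$ be the core term that either keeps the arguments, or chooses a matching recursive rule and evaluates the new arguments. Let $E$ choose a matching non-recursive rule and evaluate its right-hand side. By induction on $i$, the results of $f\ \vec v$ obtained with at most $i$ recursive calls correspond to $Q^i$ followed by $E$.

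The term $Q$ denotes a reflexive relation on a set of at most $P_m$ elements, for large $e$. Its powers therefore stabilize at $Q^{P_m}$. The construction of Lemma 4.1 expresses this power as a core term, if we write out $\mathsf{Rep}_0$ as $P_0$ successive lets. That term contains $Q$ once, has polynomial size, and uses additional types of depth at most $2m$.

We obtain a core term of depth at most $2m$ in polynomial time. The proof of Theorem 5.6 places the accepted set in $\mathcal C_{2m}=\mathrm{EXP}^{m-1}\mathrm{SPACE}$. ∎

## 8. Conclusions

Overlapping rules do capture non-deterministic time in cons-free rewriting, provided that recursion is primitive. The main cases are collected below.

| Recursion | Reduction | Bound on types | Class | Reference |
|---|---|---|---|---|
| primitive | call-by-value | depth 1 | NP | Corollary 5.10 |
| primitive | call-by-value | depth $2K+1$ | $\mathrm{NEXP}^K\mathrm{TIME}$ | Corollary 5.10 |
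| primitive | call-by-value | depth $2K+2$ | $\mathrm{EXP}^K\mathrm{SPACE}$ | Corollary 5.10 |
| primitive | call-by-value | data order $K\ge1$ | $\mathrm{NEXP}^K\mathrm{TIME}$ | Corollary 5.10 |
| primitive | unrestricted | data order $K\ge0$ | $\mathrm{NEXP}^{K+1}\mathrm{TIME}$ | Theorem 6.2 |
| tail | call-by-value | depth $m\ge1$ | $\mathrm{EXP}^{m-1}\mathrm{SPACE}$ | Theorem 7.1 |

As in Jones' work, these results concern the sets accepted. A system of depth 1 may itself need exponentially many steps, and it is Algorithm 5.2 that runs in non-deterministic polynomial time.

### 8.1. Future work

We have not addressed sub-linear classes or systems with output, the other directions proposed in [12]. It also remains to classify structural recursion with several recursive calls, and to find a counterpart of the depth classification for unrestricted reduction.
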